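\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dias}{dias}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\cf}{{\it cf.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The diastolic inequality on surfaces]{An elementary proof of the diastolic inequality on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the diastolic inequality of Balacheff and Sabourau: a closed Riemannian surface of genus~$g$ and area~$A$, orientable or not, is swept out by one-cycles of length at most $C\sqrt{(g+1)A}$. The proof rests on the coarea formula and on homology modulo two. It uses neither conformal structures nor eigenvalues, and gives $C=14$ in place of~$10^8$.\\

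\noindent {\scshape R\'esum\'e.}
Nous donnons une preuve courte de l'in\'egalit\'e diastolique de Balacheff et Sabourau, avec la constante $14$ au lieu de~$10^8$. Elle repose sur la formule de la coaire et l'homologie modulo deux, et vaut pour toute surface ferm\'ee, orientable ou non.
\end{abstract}

\maketitle

\section{Introduction}

Closed geodesics on a Riemannian surface can be found by moving a family of curves across the surface and making its longest member as short as possible. If each member has to be a single loop, the resulting length is not controlled by the area, even on the two-sphere. The situation changes when the curves are allowed to split and merge, that is, when one works with one-cycles.

Let $M$ be a closed connected Riemannian surface. Take $\kk=\Z$ or $\kk=\Z/2\Z$ according to whether $M$ is orientable or not, and denote by $\mathcal{Z}_1(M;\kk)$ the space of one-cycles with the flat topology. The \emph{diastole} of~$M$ is
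\[
\dias(M):=\inf_{(z_t)}\,\sup_t\,\M(z_t),
\]
where $\M$ is the mass and the infimum is over the loops $(z_t)$ which represent a generator of $\pi_1(\mathcal{Z}_1(M;\kk),\{0\})\simeq\kk$. F.~Balacheff and S.~Sabourau \cite[Theorem~1.1]{BS} proved that every such surface of genus~$g$ satisfies
\begin{equation}\label{eq:BS}
\dias(M)\leq C\,\sqrt{g+1}\,\sqrt{\area(M)}
\end{equation}
with $C\leq 10^8$, and that the factor $\sqrt{g+1}$ has the right order of growth.

Their proof replaces $M$ with a surface made of equilateral triangles, cuts it by means of Cheeger's inequality and the eigenvalue bound of P.~Li and S.-T.~Yau~\cite{LY}, and proceeds by induction on the genus and the number of triangles. Other proofs have appeared since. Y.~Liokumovich~\cite{Li14} obtained $C=52$ on the two-sphere by iterating a cut due to P.~Papasoglu~\cite{Pa}. P.~Glynn-Adey and Y.~Liokumovich~\cite{GL} obtained $C=220$ on orientable surfaces from uniformization, the Riemann--Roch theorem and the length-area method. An extension to families with several parameters, based on tessellations of hyperbolic surfaces, is given in~\cite{Li16}. In arbitrary genus, all these proofs rely on conformal geometry. All of them also need a separate construction to sweep out the smallest pieces, and a procedure to glue sweepouts together.

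The purpose of this article is to prove~\eqref{eq:BS} without any of these ingredients.

\begin{theorem}\label{theo:A}
Let $M$ be a closed Riemannian surface of genus $g\geq 0$, orientable or not, and let $b=\dim H_1(M;\Z/2\Z)$. Then
\[
\dias(M)\leq 7\,\sqrt{2b+3}\,\sqrt{\area(M)}\leq 14\,\sqrt{g+1}\,\sqrt{\area(M)}.
\]
\end{theorem}

The second inequality holds because $b=2g$ for an orientable surface and $b=g$ for a connected sum of $g$ projective planes.

We also recover the bisection result \cite[Corollary~1.2]{BS}, which is the case $t=\frac12\area(M)$ of the following statement.

\begin{corollary}\label{cor:A}
For every $t\in\,]0,\area(M)[$, the surface $M$ contains a domain of area~$t$, possibly disconnected, whose boundary is smooth and has length at most $14\sqrt{g+1}\sqrt{\area(M)}$.
\end{corollary}

Our one-cycles are the boundaries of nested sets of finite perimeter. More regular sweepouts, such as those of the auxiliary ``technical diastole'' of~\cite{BS} or the Morse functions of~\cite{Li14}, are not needed for either statement, and we do not construct them.

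The way we cut the surface comes from graph theory. It follows the proof of the planar separator theorem by R.~Lipton and R.~Tarjan~\cite{LT}, which was extended to higher genus in~\cite{GHT}. The counterpart of Lemma~\ref{lem:segments} for graphs, with $4g+3$ paths, can be found in \cite[\S2]{MS}, where it is derived from results of M.~Thorup, D.~Eppstein, and J.~Erickson and K.~Whittlesey. We prove this lemma directly on the surface, by coning and filling in the manner of M.~Gromov \cite{Gr83}, \cite{Gr10}; compare with \cite[Proposition~4.4]{BS} on the two-sphere. The idea of cutting repeatedly, so that the lengths of the cuts form a geometric series, is taken from \cite{BS}, \cite{Li14} and~\cite{GL}, and is also classical for graphs, \cf~\cite{Bo}. Here the cutting goes on indefinitely and the sweepout is obtained as a limit, so there are no smallest pieces to deal with.

\medskip

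The article is organized as follows. Section~\ref{sec:dias} recalls how nested sets give rise to a sweepout. In Section~\ref{sec:half}, we cut the surface into pieces of at most half the area, first along $2b+3$ minimizing segments and then, after truncating these segments by two distance circles, along a short set. In Section~\ref{sec:proof}, we iterate this cut and prove the theorem and its corollary.

\section{Nested sets and the diastole}\label{sec:dias}

Throughout the article, we write
\[
A=\area(M)\qquad\text{and}\qquad n=2b+3.
\]
The length of a subset of~$M$ is its one-dimensional Hausdorff measure. We denote by $\Fr\Omega$ the topological frontier of a set~$\Omega$, and keep the symbol~$\partial$ for chains. We refer to \cite[\S2]{BS} and~\cite{Fe} for flat chains.

A Borel set $\Omega\subset M$ defines a flat two-chain $[\Omega]$ with coefficients in~$\kk$, whose mass is $\area(\Omega)$. The mass of $\partial[\Omega]$ is the perimeter $P(\Omega)$. We will use two standard properties of the perimeter, \cf~\cite[Propositions 3.62 and~3.38]{AFP}:
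\begin{enumerate}
\item[(P.1)] $P(\Omega)\leq\length(\Fr\Omega)$;
\item[(P.2)] if $\Omega$ is the union of a nondecreasing sequence $(\Omega_k)$ of Borel sets, then $P(\Omega)\leq\liminf_k P(\Omega_k)$.
\end{enumerate}

Almgren's isomorphism $\pi_1(\mathcal{Z}_1(M;\kk),\{0\})\simeq H_2(M;\kk)$ is defined as follows, \cf~\cite{Al} and \cite[\S2]{GL}. Given a loop $(z_t)$, take a fine subdivision $(t_i)$ of the parameter interval and fill each $z_{t_{i+1}}-z_{t_i}$ with a two-chain of small mass. The image of the loop is the class of the sum of these two-chains.

\begin{lemma}\label{lem:nested}
Let $(\Omega_t)_{0\leq t\leq A}$ be a nondecreasing family of Borel sets with $\area(\Omega_t)=t$ and $P(\Omega_t)\leq L$ for every~$t$. Then $\dias(M)\leq L$.
\end{lemma}

\begin{proof}
Put $z_t=\partial[\Omega_t]$, so that $z_0=z_A=0$ and $\M(z_t)\leq L$. For $s\leq t$, the cycle $z_t-z_s$ bounds the chain $[\Omega_t\setminus\Omega_s]$, of mass $t-s$. Hence $(z_t)$ is continuous in the flat topology. Along any subdivision, these chains add up to~$[M]$, so $(z_t)$ represents a generator.
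\end{proof}

\section{Halving a surface}\label{sec:half}

\begin{definition}
A compact set $\Gamma\subset M$ \emph{halves} $M$ if every connected component of $M\setminus\Gamma$ has area at most~$A/2$.
\end{definition}

\begin{proposition}\label{prop:half}
For every $\eps>0$, the surface $M$ is halved by a compact set of length at most $2\sqrt{nA}+\eps$.
\end{proposition}

The topology of~$M$ enters only through the following lemma.

\begin{lemma}\label{lem:segments}
Let $p\in M$ and $\eps>0$. The surface $M$ is halved by a set $\Gamma_0$ formed of at most $n$ minimizing segments issuing from~$p$ and of finitely many arcs of total length at most~$\eps$.
\end{lemma}

\begin{proof}
In this proof, chains are singular and have coefficients in~$\Z/2\Z$. At every point $x$ outside the support of~$\partial R$, a two-chain $R$ has a degree, namely its class in $H_2(M,M\setminus\{x\})\simeq\Z/2\Z$. The degree is additive in~$R$, locally constant in~$x$, and zero outside the support of~$R$. A two-cycle which is not null-homologous has degree one everywhere. We call the set of points where $R$ has degree one the \emph{inside} of~$R$.

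Take a smooth triangulation of~$M$ whose edges have length at most $\eps/(b+3)$ and whose triangles have area at most~$A/2$. The sum $F$ of its triangles is a fundamental cycle. Join $p$ to each vertex~$v$ by a minimizing segment~$\sigma_v$, and associate with each edge $e=vw$ the one-cycle
\[
c(e)=\sigma_v+e+\sigma_w.
\]
If some edges add up to a cycle, the corresponding $c(e)$ add up to the same cycle, since the segments cancel in pairs. Thus the classes of the $c(e)$ span $H_1(M)$. Choose edges $e_1,\dots,e_b$ such that the classes of $c(e_1),\dots,c(e_b)$ form a basis, and let $V$ be the linear span of these $b$ cycles. Every class of $H_1(M)$ has exactly one representative in~$V$. In particular, for each edge~$e$ we can fix a two-chain $R(e)$ with
\[
\partial R(e)\in c(e)+V.
\]
The chains $R(e)$ and $R(e)+F$ have the same boundary and disjoint insides. We can therefore assume that the inside of $R(e)$ has area at most~$A/2$.

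For each triangle $\Delta$, with edges $e,e',e''$, set
\begin{equation}\label{eq:Z}
Z(\Delta)=\Delta+R(e)+R(e')+R(e'').
\end{equation}
Since $c(e)+c(e')+c(e'')=\partial\Delta$, the boundary of $Z(\Delta)$ lies in~$V$. This boundary is null-homologous, so it vanishes and $Z(\Delta)$ is a cycle. As each edge lies in exactly two triangles, we have $\sum_\Delta Z(\Delta)=F$. Hence some $Z(\Delta)$ is not null-homologous, and has degree one everywhere.

For this triangle, let $\Gamma_0$ be the union of the edges $e,e',e'',e_1,\dots,e_b$ and of the segments $\sigma_v$ leading to their endpoints. These edges have total length at most~$\eps$, and there are at most $3+2b=n$ such segments. The boundaries of the four terms on the right of~\eqref{eq:Z} are supported in~$\Gamma_0$. On a component of $M\setminus\Gamma_0$, their four degrees are thus constant, with sum one. So the component lies in the inside of one of the four terms, and its area is at most~$A/2$.
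\end{proof}

The segments of~$\Gamma_0$ may be long, but only a short portion of each is needed.

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Take $p$ and $\Gamma_0$ as in Lemma~\ref{lem:segments}, and let $d$ be the distance function from~$p$. Choose a median $m$ of~$d$, so that the sets $\{d<m\}$ and $\{d>m\}$ both have area at most~$A/2$. Put $f=|d-m|$ and, for $s>0$,
\[
\Gamma_s=\{f=s\}\cup\bigl(\Gamma_0\cap\{f\leq s\}\bigr).
\]
Each $\Gamma_s$ halves~$M$. Indeed, $d$ omits the values $m\pm s$ on a component of $M\setminus\Gamma_s$, which is therefore contained in $\{d<m-s\}$, in $\{d>m+s\}$ or in $\{f<s\}$. In the last case, it is disjoint from~$\Gamma_0$ and lies in a component of $M\setminus\Gamma_0$. In all cases, its area is at most~$A/2$.

A minimizing segment issuing from~$p$ meets $\{f\leq s\}$ in a set of length at most~$2s$. Hence
\[
\length(\Gamma_s)\leq\length\{f=s\}+2ns+\eps.
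\]
Since $f$ is $1$-Lipschitz, the coarea formula gives $\int_0^\infty\length\{f=s\}\,ds\leq A$. Taking $h=\sqrt{A/n}$, we obtain
\[
\frac1h\int_0^h\bigl(\length\{f=s\}+2ns\bigr)\,ds\leq\frac Ah+nh=2\sqrt{nA}.
\]
Thus $\length(\Gamma_s)\leq 2\sqrt{nA}+\eps$ for some $s\in\,]0,h[$.
\end{proof}

Because the proposition holds for every metric, it applies to subsets of~$M$ as well.

\begin{corollary}\label{cor:half}
Let $K\subset M$ be compact and let $a>\area(K)$. There exist Borel sets $\emptyset=D_0\subset D_1\subset\dots\subset D_r=M$ and a compact set $\Gamma$ containing all their frontiers such that
\[
\length(K\cap\Gamma)\leq 2\sqrt{na}\quad\text{and}\quad\area\bigl(K\cap(D_j\setminus D_{j-1})\bigr)<a/2\quad\text{for }1\leq j\leq r.
\]
\end{corollary}

\begin{proof}
Multiply the metric by a smooth function with values in $]0,1]$ which is equal to~$1$ near~$K$ and is very small outside a small neighborhood of~$K$, so that the new area $A'$ of~$M$ is less than~$a$. Lengths and areas of subsets of~$K$ are unchanged. By Proposition~\ref{prop:half}, the surface with its new metric is halved by a compact set $\Gamma$ of length at most $2\sqrt{na}$.

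Let $W_1,W_2,\dots$ be the components of $M\setminus\Gamma$. Since $\Gamma$ has zero area, there is an~$r$ such that the complement of $W_1\cup\dots\cup W_{r-1}$ has new area at most~$A'/2$. Take $D_j=W_1\cup\dots\cup W_j$ for $j<r$, and $D_r=M$.
\end{proof}

\section{Proof of the diastolic inequality}\label{sec:proof}

We build the nested sets of Lemma~\ref{lem:nested} by successive insertions, as in the proof of Urysohn's lemma.

\begin{proposition}\label{prop:family}
There is a nondecreasing family $(\Omega_t)_{0\leq t\leq A}$ of Borel sets with $\area(\Omega_t)=t$ and $P(\Omega_t)\leq 7\sqrt{nA}$ for every~$t$.
\end{proposition}

\begin{proof}
Since $4+2\sqrt2<7$, we can fix $a>A$ with $(4+2\sqrt2)\sqrt a=7\sqrt A$. Set
\[
a_k=2^{-k}a\qquad\text{and}\qquad L_k=\sum_{0\leq i<k}2\sqrt{na_i}\;\leq\;\frac{2\sqrt{na}}{1-2^{-1/2}}=7\sqrt{nA}.
\]
We construct finite collections $\F_0\subset\F_1\subset\cdots$ of Borel sets, each totally ordered by inclusion, such that any two consecutive members $X\subset Y$ of~$\F_k$ satisfy
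\begin{equation}\label{eq:ind}
\area(Y\setminus X)<a_k\qquad\text{and}\qquad\length(\Fr X\cup\Fr Y)\leq L_k.
\end{equation}

Start with $\F_0=\{\emptyset,M\}$. Suppose that $\F_k$ is constructed, and let $X\subset Y$ be consecutive in~$\F_k$. The closure $K$ of $Y\setminus X$ has area less than~$a_k$, because $\Fr X\cup\Fr Y$ has zero area. Apply Corollary~\ref{cor:half} to $K$ and~$a_k$, and put
\[
X_j=X\cup(Y\cap D_j),\qquad\text{so that}\qquad X=X_0\subset X_1\subset\dots\subset X_r=Y.
\]
The set $X_j\setminus X_{j-1}$ lies in $K\cap(D_j\setminus D_{j-1})$, so its area is less than~$a_{k+1}$. A point outside $\Fr X\cup\Fr Y$ has a neighborhood contained in~$X$, in $M\setminus Y$ or in $Y\setminus X$, and $X_j$ agrees with $D_j$ on $Y\setminus X$. Therefore
\[
\Fr X_j\subset\Fr X\cup\Fr Y\cup(K\cap\Gamma).
\]
The set on the right does not depend on~$j$ and has length at most $L_k+2\sqrt{na_k}=L_{k+1}$. Inserting the sets $X_j$ between $X$ and~$Y$, for every consecutive pair of~$\F_k$, we obtain a collection $\F_{k+1}$ which satisfies~\eqref{eq:ind} at rank $k+1$.

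Now let $t\in[0,A]$, and let $\Omega_{t,k}$ be the largest member of~$\F_k$ of area at most~$t$. This set is nondecreasing both in~$t$ and in~$k$. By \eqref{eq:ind} and~(P.1),
\[
t-a_k<\area(\Omega_{t,k})\leq t\qquad\text{and}\qquad P(\Omega_{t,k})\leq L_k\leq 7\sqrt{nA}.
\]
The sets $\Omega_t=\bigcup_k\Omega_{t,k}$ are thus nested and have area~$t$, and $P(\Omega_t)\leq 7\sqrt{nA}$ by~(P.2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:A}]
Lemma~\ref{lem:nested} and Proposition~\ref{prop:family} give $\dias(M)\leq 7\sqrt{nA}$, and $n=2b+3\leq 4(g+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
Among the Borel sets of area~$t$ in a closed Riemannian surface, there is one of least perimeter, and it agrees up to a null set with a domain with smooth boundary, \cf~\cite{Mo}. The length of this boundary is at most $P(\Omega_t)\leq 14\sqrt{g+1}\sqrt{A}$.
\end{proof}

\end{document}
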